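\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\DeclareMathOperator{\sign}{sign}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Mx}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Maximal regularity for a fractional porous medium equation\\ on an evolving surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the fractional porous medium equation has maximal $L^p$-regularity: if the source belongs to $L^p$, then so do the material derivative $\dot u$ and the diffusion term $(-\Delta)^su^m$, with the same linear estimate as for the heat equation. For nonnegative data this holds for all $0<s<1$, $m\ge1$ and $1<p<\infty$, and also for fast diffusion with $m>d/(d+2s)$. No upper bound or positive lower bound on the solution is assumed. The corresponding statement for the classical porous medium equation is false. For sign-changing data and $m>1$ we obtain the range $s<m/(m+1)$, $1<p\le1+1/m$. The results hold on any smoothly evolving closed hypersurface and appear to be new even on the flat torus.

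One ingredient is a Calder\'on--Zygmund decomposition valid for every nonlinear contraction semigroup on $L^1$. It shows that maximal regularity of such a semigroup at one exponent implies maximal regularity at all smaller exponents greater than one.
\end{abstract}

\section{Introduction}
Let $\Gamma(t)\subset\mathbb R^{d+1}$, $0\le t\le T$, be smooth, closed and connected hypersurfaces transported by a smooth velocity field $\mathbf w$. For $0<s<1$ and $m>0$ we consider
\begin{equation}\label{eq:main}
\begin{aligned}
\dot u+(-\Delta_{\Gamma(t)})^su^m+u\,\nabla_{\Gamma(t)}\cdot\mathbf w&=f&&\text{on }\Gamma(t),\\
u(0)&=u_0&&\text{on }\Gamma(0),
\end{aligned}
\end{equation}
where $\dot u$ is the material derivative, $u^m=|u|^{m-1}u$, and the fractional power is the spectral one. We ask whether $f\in L^p$ forces each term on the left to belong to $L^p$. For linear equations this property is called maximal regularity, and it underlies the theory of strong solutions. Here the diffusivity $m|u|^{m-1}$ is neither bounded nor bounded away from zero.

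Alphonse and Elliott \cite{AE} constructed weak solutions of \eqref{eq:main} for $s=1/2$, $m\ge1$, $f=0$ and bounded $u_0$. They left open whether $\dot u$ is an integrable function. On $\mathbb R^d$, with $f=0$, de Pablo, Quir\'os, Rodr\'iguez and V\'azquez \cite{PQRV1,PQRV2} obtain $\partial_tu\in L^1$ by the scaling method of B\'enilan and Crandall \cite{BC1}. That method compares a solution with a time dilate of itself, so it does not apply to a source that is merely in $L^p$.

Nonnegative solutions without a source become positive and classical in the standard settings \cite{BFR,VPQR}; see \cite{HJX} for boundary regularity and \cite{CGM} for recent work on manifolds. H\"older continuity of signed solutions is proved in \cite{KLP}. For rough sources, the closest results we know are those of Gess and Sauer \cite{GS}, which extend the local theory of \cite{GST}. From $L^1$ data they obtain $u\in W^{\sigma_t,p}_tW^{\sigma_x,p}_x$ in an optimal open range of exponents, in which always $\sigma_t<1$. Linear maximal regularity has been used by Roidos and Shao \cite{RS} to solve the equation for regular, strictly positive data. We know of no earlier $L^p$ estimate of top order, for $L^p$ sources, that holds across the degeneracy.

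\subsection{Reformulation of the equation and main results}
Pulling back by the flow gives a smooth family of metrics $g(t)$ on $M=\Gamma(0)$. Their volume measures satisfy $\partial_t\mathrm{vol}_{g(t)}=b\,\mathrm{vol}_{g(t)}$, where $b$ is the pullback of $\nabla_{\Gamma(t)}\cdot\mathbf w$. With $A_t=(-\Delta_{g(t)})^s$, the problem reads
\begin{equation}\label{eq:P}
u_t+A_tu^m+bu=f\quad\text{on }(0,T)\times M,\qquad u(0)=u_0.\tag{\textbf{P}}
\end{equation}
From now on, $g(t)$ may be any smooth family of metrics on a closed connected $d$-dimensional manifold. For an interval $I$, set
\[
\W_p(I)=\{u\in W^{1,p}(I;L^p(M)) : u^m\in L^p(I;H^{2s,p}(M))\}.
\]

\begin{defn}[Strong solution]
A strong solution of \eqref{eq:P} is a function $u\in C([0,T];L^1(M))$ which belongs to $\W_p(t_0,T)$ for every $t_0\in(0,T)$ and satisfies \eqref{eq:P} almost everywhere.
\end{defn}

We work under either of the following hypotheses:
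\begin{gather}
0<s<1,\qquad m>\frac d{d+2s},\qquad 1<p<\infty,\qquad u_0\ge0,\quad f\ge0;\tag{$A_+$}\label{A+}\\
m>1,\qquad 0<s<\frac m{m+1},\qquad 1<p\le1+\frac1m .\tag{$A_\pm$}\label{A+-}
\end{gather}

\begin{theorem}[Maximal regularity]\label{thm:main}
Assume \eqref{A+} or \eqref{A+-}. For $u_0\in L^p(M)$ and $f\in L^p((0,T)\times M)$, problem \eqref{eq:P} has a unique strong solution. It has the following properties, with $C$ independent of $u_0$ and $f$.
\begin{enumerate}
\item If $u_0^m\in H^{2s,p}(M)$, then
\[
\|u_t\|_p+\|A_tu^m\|_p\le C\big(\|f\|_p+\|u_0\|_p+\|A_0u_0^m\|_p\big).
\]
\item For all $u_0\in L^p(M)$,
\[
\int_0^T\!\!\int_Mt^{\,p-1+1/m}\big(|u_t|^p+|A_tu^m|^p\big)\le C\big(\|f\|_p^p+\|u_0\|_p^p\big).
\]
\end{enumerate}
\end{theorem}

The full range of $p$ in \eqref{A+} is a nonlocal effect. For $s=1$ and $m>2$, the Barenblatt solution has $u_t\notin L^p_{\rm loc}$ when $p\ge(m-1)/(m-2)$. The sign condition cannot simply be dropped either; see \S\ref{sec:end}. Taking $f=0$ answers the question of \cite{AE}.

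\begin{cor}\label{cor:AE}
Let $s=1/2$, $m>1$, $f=0$ and $u_0\in L^\infty$. On $(t_0,T)$, $t_0>0$, the weak solution of \cite{AE} satisfies $\dot u,\nabla_\Gamma u^m\in L^{1+1/m}$. If $u_0\ge0$, both belong to $L^p$ for every $p<\infty$.
\end{cor}

Our other results concern the equation $u_t+\mathcal Au\ni f$, where $\mathcal A$ is any $m$-accretive operator in $L^1(X)$ and $X$ is a $\sigma$-finite measure space.

\begin{theorem}[Nonlinear Calder\'on--Zygmund decomposition]\label{thm:CZ}
Let $u$ be a mild solution with source $f\in L^1((0,T)\times X)$, and let $\lambda,\eps>0$. There is a mild solution $\tilde u$ with the same initial value and with source
\[
\tilde f=f\mathbf 1_{\{|f|\le\lambda\}}+\lambda\theta,\qquad\theta=\max\{-1,\min\{1,(u-\tilde u)/\eps\}\}.
\]
It satisfies $|\tilde f|\le2\lambda$ and
\[
\big|\{(t,x):|u-\tilde u|\ge\eps\}\big|\le\|\theta\|_1\le\frac1\lambda\iint_{\{|f|>\lambda\}}|f| .
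\]
\end{theorem}

\begin{theorem}[Extrapolation]\label{thm:extra}
Let $0\in\mathcal A0$ and $1<p<r<\infty$. Suppose that mild solutions with $u(0)=0$ satisfy $\|u_t\|_r\le C_0\|f\|_r$ for all $f\in L^1\cap L^\infty$. Then they satisfy $\|u_t\|_p\le C(p,r,C_0)\|f\|_p$ for all $f\in L^1\cap L^p$.
\end{theorem}

\subsection{Plan of the proof}
Write $v=u^m$ and consider first a fixed metric. We cut the range of $v$ into intervals on which the diffusivity is almost constant, and apply Lamberton's linear theorem \cite{Lam} on each. This bounds $u_t$ by $f$ and by the defect in the nonlocal chain rule,
\begin{equation}\label{eq:D}
\D v(x)=\int_M\frac{|v(x)-v(y)|^2}{\max\{|v(x)|,|v(y)|\}}\,\frac{\dd y}{|x-y|^{d+2s}} .
\end{equation}
The defect is controlled by a pointwise gradient, in the sense of Haj\l asz \cite{Haj}, of a root of $v$. This step is akin to Mironescu's theorem on roots in Sobolev spaces \cite{Mir}.

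For positive solutions with a bounded source, we prove a scale-invariant H\"older estimate for a small power of $u$. The argument is a two-point maximum principle in the manner of \cite{IL,BCI,KNV}. Theorem~\ref{thm:CZ} turns it into an $L^p$ bound for a pointwise gradient when $f\in L^p$. The penalisation in that theorem is modelled on obstacle problems and partial balayage \cite{GuSa}. To our recollection, Ouyang, Spector and Stockdale used an obstacle decomposition in a related way for linear weak-type estimates.

For signed solutions we test the equation with $(-\Delta)^{s/m}u$; compare the difference quotient estimates in \cite{Eb}. This gives the exponent $1+1/m$, and Theorem~\ref{thm:extra} gives the smaller ones. Since the estimates are of top order, the motion of the surface can then be treated as a perturbation.

\subsection{Outline}
Inequalities on a fixed manifold are collected in \S\ref{sec:frac}. The reduction to $\D v$ is made in \S\ref{sec:mild}. Theorems~\ref{thm:CZ} and~\ref{thm:extra} are proved in \S\ref{sec:CZ}. We treat a stationary metric in \S\ref{sec:stat} and an evolving one in \S\ref{sec:evol}, and close with some remarks in \S\ref{sec:end}.

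\subsection{Notation}
Powers of $u$ and $v$ are signed: $v^\kappa=|v|^\kappa\sign v$. We fix an embedding of $M$ in a Euclidean space. The distance $|x-y|$ is then smooth off the diagonal and comparable to the geodesic distance, and $B(x,R)\subset M$ is the corresponding ball. The Hardy--Littlewood maximal operator on $M$ is $\Mx$. Norms $\|\cdot\|_p$ are taken over all variables of the function, and $\asymp$ means comparability up to constants. In \S\S\ref{sec:frac}--\ref{sec:stat} the metric is fixed, $A=(-\Delta)^s$, and the constants in the stated estimates do not depend on $T$.

\section{The fractional Laplacian on closed manifolds}\label{sec:frac}
\subsection{Kernel estimates}
Let $P_t=e^{t\Delta}$ have kernel $p_t$. The Gaussian and gradient bounds of \cite{LY} for $t\le1$, and exponential convergence to equilibrium for $t\ge1$, give $|\nabla_xp_t|\le Ct^{-1/2}p_{Ct}$ for all $t>0$. They also give
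\begin{equation}\label{eq:heat}
P_t|h|\le C\Mx h,\qquad|P_th(x)-P_th(y)|\le C\min\Big\{1,\frac{|x-y|}{\sqrt t}\Big\}\big(P_{Ct}|h|(x)+P_{Ct}|h|(y)\big).
\end{equation}
For $0<\sigma<1$ we have $(-\Delta)^\sigma=c_\sigma\int_0^\infty(I-P_t)t^{-1-\sigma}\dd t$. The symmetric jump kernel $K_\sigma=c_\sigma\int_0^\infty p_t\,t^{-1-\sigma}\dd t$ therefore satisfies
\begin{equation}\label{eq:K}
K_\sigma(x,y)\asymp|x-y|^{-d-2\sigma},\qquad|\nabla_xK_\sigma(x,y)|\le C|x-y|^{-d-2\sigma-1}.
\end{equation}
We write $K=K_s$ and $K^x=K(x,\cdot)$.

\begin{lem}\label{lem:touch}
Let $v,Av\in C(M)$, $0<r\le\operatorname{diam}M$ and $B=B(x,r/4)$. Suppose that $\psi\in C^2(B)$ satisfies $v\le\psi$ with equality at $x$, and $|\psi-\psi(x)|+r|\nabla\psi|+r^2|\nabla^2\psi|\le N$. Then
\[
Av(x)\ge\int_B(\psi-v)K^x+\int_{M\setminus B}(v(x)-v)K^x-CNr^{-2s}.
\]
\end{lem}
\begin{proof}
Let $A^\eps=c_s\int_\eps^\infty(I-P_t)t^{-1-s}\dd t$. Its kernel increases to $K$, and $A^\eps v\to Av$ uniformly as $\eps\to0$ \cite{BBW}. Take a cut-off $\chi$ supported in $B$ and equal to one on $B(x,r/8)$, and put $\phi=\chi(\psi-\psi(x))$. Since $|\phi-P_t\phi|\le CN\min\{1,t/r^2\}$, we have $|A^\eps\phi|\le CNr^{-2s}$.

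The function $v(x)-v+\phi$ equals $\psi-v\ge0$ on $B(x,r/8)$. It differs from $\psi-v$ by at most $N$ on the rest of $B$, and equals $v(x)-v$ outside $B$. Integrate it against the kernel of $A^\eps$ and let $\eps\to0$.
\end{proof}

\subsection{Pointwise gradients of roots}
Given $v\colon M\to\mathbb R$, set $V(x,y)=\max\{|v(x)|,|v(y)|\}$ and $\Theta(x,y)=|v(x)-v(y)|/V(x,y)\le2$, with $\Theta=0$ where $V=0$. For every $\kappa>0$,
\begin{equation}\label{eq:powers}
|v^\kappa(x)-v^\kappa(y)|\asymp V^\kappa\Theta .
\end{equation}

\begin{defn}
For real $n\ge1$, a function $G\ge0$ is an $n$-gauge of $v$ if
\[
V\Theta^n\le|x-y|^{2s}\big(G(x)+G(y)\big)\quad\text{for almost all }(x,y).
\]
\end{defn}

Gauges can be interpolated. Let $G_i\in L^{p_i}$ be an $n_i$-gauge for $i=0,1$. For $0<\vartheta<1$ set $n=(1-\vartheta)n_0+\vartheta n_1$ and $1/p=(1-\vartheta)/p_0+\vartheta/p_1$. By Young's inequality, for every $\eps>0$,
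\begin{equation}\label{eq:interp}
\eps G_0+C_\eps G_1\quad\text{and}\quad G_0^{p_0/p}+G_1^{p_1/p}\in L^p\quad\text{are $n$-gauges.}
\end{equation}

\begin{lem}\label{lem:root}
Let $G$ be an $n$-gauge of $v$. If $k>n\gamma>0$, $1<P<\infty$ and $nP\gamma>1$, then
\[
I(x)=\int_M\frac{V^\gamma\Theta^k}{|x-y|^{d+2s\gamma}}\dd y\quad\text{satisfies}\quad\|I\|_P\le C\|G\|_{P\gamma}^\gamma .
\]
In particular, if $n<2$, then $\|\D v\|_p\le C\|G\|_p$ for $1<p<\infty$.
\end{lem}
\begin{proof}
Put $w=v^{1/n}$, $g=G^{1/n}$, $\rho=2s/n$ and $Q=nP\gamma$. Then $|w(x)-w(y)|\le C|x-y|^\rho(g(x)+g(y))$. Comparing means over concentric balls gives, at Lebesgue points,
\[
\Big|w(x)-\fint_{B(x,R)}w\Big|\le C\sum_{j\ge0}(2^{-j}R)^\rho\fint_{B(x,2^{-j}R)}g .
\]
Choose $1<a<Q<a_1$ with $d(1/a-1/a_1)<\rho$, and let $\hat g=\Mx(g^a)^{1/a}$, so that $\|\hat g\|_Q\le C\|g\|_Q$. As a function of $x\in B(y,R)$, the $j$th average above has $L^a$ mean at most $C\hat g(y)$ and supremum at most $C2^{jd/a}\hat g(y)$. Its $L^{a_1}$ mean is therefore at most $C2^{jd(1/a-1/a_1)}\hat g(y)$. Also, the mean of $w$ over $B(x,R)$ differs from $w(y)$ by at most $CR^\rho\hat g(y)$. Summing in $j$,
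\[
\Big(\fint_{B(y,R)}|w-w(y)|^{a_1}\Big)^{1/a_1}\le CR^\rho\hat g(y).
\]

Choose $r$ with $P<r<a_1/(n\gamma)$, and put $k'=\min\{k,a_1/r\}>n\gamma$. Where $|v(x)|\le|v(y)|\neq0$ we have $V=|w(y)|^n$ and $\Theta\le C\min\{1,|w(x)-w(y)|/|w(y)|\}$. Let $\phi\ge0$. By symmetry, and H\"older's inequality in $x$ on dyadic annuli around $y$,
\begin{align*}
\int\phi I&\le\iint_{\{|v(x)|\le|v(y)|\}}(\phi(x)+\phi(y))\frac{V^\gamma\Theta^k}{|x-y|^{d+2s\gamma}}\\
&\le C\int\Mx(\phi^{r'})^{1/r'}\sum_{R\in2^{\mathbb Z}}\Big(\frac{|w|}{R^\rho}\Big)^{n\gamma}\min\Big\{1,\frac{R^\rho\hat g}{|w|}\Big\}^{k'}\dd y .
\end{align*}
The terms of the sum decay geometrically on both sides of $R^\rho=|w|/\hat g$, so the sum is at most $C\hat g^{n\gamma}$. As $r'<P'$, we obtain $\int\phi I\le C\|\phi\|_{P'}\|g\|_Q^{n\gamma}$. For the last assertion take $\gamma=1$ and $k=2$.
\end{proof}

The next lemma is a fractional form of Glaeser's inequality for nonnegative functions.

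\begin{lem}\label{lem:glaeser}
There is $n_0\in(1,2)$ such that $C\Mx(Av)$ is an $n_0$-gauge of every nonnegative $v\in H^{2s,p}(M)$.
\end{lem}
\begin{proof}
Fix $s<\rho<\min\{1,2s\}$ and write $F=\Mx(Av)(x)+\Mx(Av)(y)$. By the functional calculus,
\[
v-P_tv=\int_0^\infty k_t(r)P_rAv\dd r,\qquad k_t(r)=c\big(r^{s-1}-(r-t)^{s-1}\mathbf 1_{\{r>t\}}\big).
\]
We have $\int|k_t|=Ct^s$ and $\int|k_t(r)|r^{-\rho/2}\dd r=Ct^{s-\rho/2}$. The first identity gives $0\le P_tv\le v+Ct^s\Mx(Av)$. Apply \eqref{eq:heat} to $P_tv$ and to each $P_rAv$, using $\min\{1,\xi\}\le\xi^\rho$:
\[
|v(x)-v(y)|\le C|x-y|^\rho t^{-\rho/2}(V+t^sF).
\]
The choice $t^s=V/F$ proves the claim with $n_0=2s/\rho$.
\end{proof}

\section{Mild solutions and preliminary results}\label{sec:mild}
\subsection{Mild solutions}
We recall the Crandall--Liggett--B\'enilan theory; see \cite[Chapter 4]{Bar}. Let $\mathcal A$ be $m$-accretive in $L^1(X)$. For $f\in L^1$ and $u_0\in\overline{D(\mathcal A)}$, the implicit Euler scheme converges in $L^1$, uniformly in time, to the unique mild solution. Absolutely continuous solutions are mild. Any two mild solutions satisfy
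\begin{equation}\label{eq:benilan}
\|u(t)-\tilde u(t)\|_1\le\|u(0)-\tilde u(0)\|_1+\int_0^t\Big(\int_{\{u\ne\tilde u\}}(f-\tilde f)\sign(u-\tilde u)+\int_{\{u=\tilde u\}}|f-\tilde f|\Big).
\end{equation}
By Picard iteration, the source may also depend on the solution in a Lipschitz manner.

For $h\in L^\infty(M)$, the problem $u+\tau Au^m=h$ is solved by convex minimisation in $u^m$. As in \cite{BS}, the map $h\mapsto u$ is an order-preserving $L^1$-contraction which fixes constants and does not increase any $L^r$ norm. Thus the closure $\mathcal A$ of $u\mapsto Au^m$ is $m$-accretive in $L^1(M)$. For $1\le r\le\infty$ and constants $k$, its mild solutions satisfy
\begin{equation}\label{eq:bounds}
\|u(t)\|_r\le\|u_0\|_r+\int_0^t\|f\|_{L^r(M)},\qquad\|(k-u(t))^+\|_1\le\|(k-u_0)^+\|_1+\int_0^t\!\int_{\{u\le k\}}f^- .
\end{equation}

We call a mild solution of $u_t+Au^m=f$ \emph{admissible} if $u(0)$ is constant, $u$ is bounded, $f\in L^r$ for all $r<\infty$, and either $m\ge1$ or $\inf u>0$. Such a solution satisfies the equation in distributions, and $v=u^m$ has the usual energy regularity
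\begin{equation}\label{eq:energy}
v\in L^\infty(0,T;H^s(M)),\qquad v_t\in L^2((0,T)\times M).
\end{equation}
To see this, replace the power by an increasing Lipschitz function which agrees with it on the range of $u$. Testing the Euler scheme with $v_j-v_{j-1}$ produces a solution with \eqref{eq:energy}. It equals $u$, since by monotonicity the $H^{-s}$ distance of two distributional solutions in $L^2$ does not increase.

\subsection{Freezing the diffusivity}
\begin{lem}\label{lem:freeze}
Let $u$ be admissible and $1<p<\infty$. If $\D v\in L^p$, then $u\in\W_p(0,T)$ and
\[
\|u_t\|_p+\|Av\|_p\le C\big(\|f\|_p+\|\D v\|_p\big).
\]
\end{lem}
\begin{proof}
Since $-A$ generates a symmetric Markov semigroup, Lamberton's theorem \cite{Lam} applies: for $a>0$ and $1<r<\infty$, the solution of $az_t+Az=F$ with constant initial value satisfies
\begin{equation}\label{eq:lamberton}
\|az_t\|_r\le C_r\|F\|_r .
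\end{equation}
The constant is independent of $T$, and hence of $a$ by rescaling time.

Let $\delta>0$ be small. Choose $\chi\in C_c^\infty(1,1+\delta)$ with $\chi'=1$ on some interval $[\xi,\ell\xi]$, $\ell>1$. Let $r_k$ run through the numbers $\pm\ell^j$, $j\in\mathbb Z$, and put $\chi_k(r)=r_k\chi(r/r_k)$. The supports have bounded overlap, and $1\le\sum_k|\chi_k'(r)|^p\le C$ for $r\ne0$. Define
\[
R_k(x)=\int_M\big[\chi_k(v(y))-\chi_k(v(x))-\chi_k'(v(x))(v(y)-v(x))\big]K(x,y)\dd y .
\]
For each pair $(x,y)$, only boundedly many brackets are nonzero. Each is at most $CV$ in modulus, and at most $CV\Theta^2$ when $\Theta\le1/2$, by Taylor's formula. Hence $\sum_k|R_k|\le C\D v$.

Let $\beta(r)=r^{1/m}$, $a_k=\beta'(r_k)$ and $z_k=\chi_k(v)$. By \eqref{eq:energy} we may test the equation with $\chi_k'(v)\phi$ for smooth $\phi$. The Dirichlet form $\mathcal E$ of $A$ satisfies $\mathcal E(z_k,\phi)=\mathcal E(v,\chi_k'(v)\phi)-\int R_k\phi$. Therefore $Y_k=a_k\partial_tz_k\in L^2$ obeys
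\[
Y_k+Az_k=\chi_k'(v)f-R_k+\big(1-\beta'(v)/a_k\big)Y_k .
\]
Where $Y_k\neq0$, the last coefficient has modulus at most $C(m)\delta$. Fix $\delta$ so small that this term can be absorbed by \eqref{eq:lamberton} for both $r=p$ and $r=\min\{2,p\}$. A Neumann series then gives $Y_k\in L^p$ and $\|Y_k\|_p\le C(\|\chi_k'(v)f\|_p+\|R_k\|_p)$. Summing the $p$th powers,
\[
\iint_{\{v\ne0\}}|\beta'(v)v_t|^p\le C\sum_k\|Y_k\|_p^p\le C\big(\|f\|_p^p+\|\D v\|_p^p\big).
\]
This bounds the time derivative of $(|u|-\eps)^+\sign u$ uniformly in $\eps$, and so bounds $u_t$. Finally, $Av=f-u_t$.
\end{proof}

\section{The decomposition: proof of Theorems \ref{thm:CZ} and \ref{thm:extra}}\label{sec:CZ}
\begin{proof}[Proof of Theorem \ref{thm:CZ}]
The source $\tilde f$ is Lipschitz in $\tilde u$, so $\tilde u$ exists. We have $f-\tilde f=f\mathbf 1_{\{|f|>\lambda\}}-\lambda\theta$. The function $\theta$ has the sign of $u-\tilde u$ and vanishes where $u=\tilde u$. Thus \eqref{eq:benilan} gives
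\[
0\le\iint_{\{|f|>\lambda\}}|f|-\lambda\|\theta\|_1 .
\]
It remains to note that $|\theta|=1$ where $|u-\tilde u|\ge\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extra}]
Fix $h>0$ and let $D_hu(t)=(u(t+h)-u(t))/h$ on $(0,T-h)$. Apply Theorem~\ref{thm:CZ} with $\eps=h\lambda/2$. Then $|D_hu|\le|D_h\tilde u|+\lambda$ outside a set of measure at most $2\|\theta\|_1$. Moreover,
\[
\|D_h\tilde u\|_r^r\le C_0^r\|\tilde f\|_r^r\le C\iint_{\{|f|\le\lambda\}}|f|^r+C\lambda^r\|\theta\|_1 .
\]
Consequently,
\[
|\{|D_hu|>2\lambda\}|\le\frac C{\lambda^r}\iint_{\{|f|\le\lambda\}}|f|^r+\frac C\lambda\iint_{\{|f|>\lambda\}}|f| .
\]
Multiplying by $\lambda^{p-1}$ and integrating in $\lambda$ gives $\|D_hu\|_p\le C\|f\|_p$, uniformly in $h$.
\end{proof}

\section{The problem on a stationary manifold}\label{sec:stat}
\subsection{Positive solutions}
Throughout this subsection, $0<s<1$ and $m>d/(d+2s)$. We first find a set which is invariant under the Euler scheme.

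\begin{lem}[Two-point estimate]\label{lem:two}
There are $n\ge2$ and $C_*>0$ with the following property, where $\eta=m/n$. Let $u,u_-$ be positive and continuous, let $v=u^m$, and suppose that
\[
u+\tau Av=u_-+\tau f,\qquad\tau>0,\quad f\in C(M).
\]
Let $L>C_*\|f\|_\infty$ and $\omega(r)=(Lr^{2s})^{1/n}$. If $u_-^\eta$ has modulus of continuity $\omega$, then so does $u^\eta$.
\end{lem}
\begin{proof}
We take $n\ge2$ large, so that $\eta\le1/2$. The constants $c,C$ in this proof do not depend on $n$. Put $U=u^\eta=v^{1/n}$. Suppose that
\[
\delta=\max_{x,y}\big(U(x)-U(y)-\omega(|x-y|)\big)>0,
\]
and let $(x,y)$ attain the maximum. Write
\[
r=|x-y|,\quad V=v(x),\quad\varrho=\frac{u(x)}{u(y)}>1,\quad\mu=\varrho^{1-\eta},\quad e=\frac{\omega(r)}{U(x)} .
\]
Since $U(x)-U(y)\ge\omega(r)$,
\begin{equation}\label{eq:e}
e\le1-\varrho^{-\eta}\le\min\{1,\eta\log\varrho\}.
\end{equation}

\emph{Step 1: the equation at the two points.} The function $F(\xi)=(\xi^\eta+\omega(r)+\delta)^{1/\eta}$ is concave, with $F(u(y))=u(x)$ and $F'(u(y))=\mu$. Hence $u_-(x)\le F(u_-(y))\le u(x)+\mu(u_-(y)-u(y))$. The equation now gives
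\begin{equation}\label{eq:upper}
Av(x)-\mu Av(y)\le2\mu\|f\|_\infty .
\end{equation}

\emph{Step 2: barriers.} Define $\ell_y(z)=n\big((|z-y|/r)^{2s/n}-1\big)$, and $\ell_x$ likewise. Then $\ell_y\le2(|z-y|/r)^s$. On $B_x=B(x,r/4)$ we have $|\ell_y|+r|\nabla\ell_y|+r^2|\nabla^2\ell_y|\le C$. The same holds for $\ell_x$ and $B_y=B(y,r/4)$. By maximality,
\begin{equation}\label{eq:Ubar}
U(y)-\omega(r)\ell_x/n\le U\le U(x)+\omega(r)\ell_y/n\quad\text{on }M.
\end{equation}
Using convexity of the $n$th power for the lower bound, we deduce
\begin{equation}\label{eq:bar}
v(y)(1-e\varrho^\eta\ell_x)\le v\le\psi:=V\exp(e\ell_y).
\end{equation}
The first inequality is an equality at $y$, and the second at $x$. Note that $\mu\varrho^\eta v(y)=\varrho^{1-m}V$, and put
\[
\mathcal R=e(1+\varrho^{1-m})Vr^{-2s}.
\]
Apply Lemma~\ref{lem:touch} to $v$ at $x$ and to $-v$ at $y$. Since $v\le V$ on $B_y$, the integrals over $B_y$ have the favourable sign. With $O=M\setminus(B_x\cup B_y)$ we obtain
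\begin{equation}\label{eq:split}
Av(x)-\mu Av(y)\ge\underbrace{\int_{B_x}(\psi-v)K^x+\mu(v-v(y))K^y}_{I_1}+\underbrace{\int_O(V-v)K^x+\mu(v-v(y))K^y}_{I_2}-C\mathcal R .
\end{equation}

\emph{Step 3: $I_2\ge-C\mathcal R$.} The integrand is nonnegative where $v(y)\le v\le V$. Where $v<v(y)$, it is at least $-e\varrho^{1-m}V\ell_xK^y$ by \eqref{eq:bar}. This set therefore contributes at least $-C\mathcal R$.

Where $v(z)>V$, we have $|z-y|>r$, and the integrand is at least $(v-V)(\mu K^y-K^x)$. By \eqref{eq:K}, $K^x(z)\le(1+Cr/|z-y|)K^y(z)$ on $O$. So the integrand can be negative only if
\[
\frac{|z-y|}r\le\frac C{\mu-1}\le\frac{2C}{\log\varrho}.
\]
At such points \eqref{eq:e} gives $e\ell_y\le C\eta\le1$ for $n$ large. Hence $v-V\le2eV\ell_y$ there, and these points contribute at least $-CeVr^{-2s}$.

\emph{Step 4: the gain from $I_1$.} On $B_x$, \eqref{eq:Ubar} gives $U\ge U(y)+(1-4^{-2s/n})\omega(r)$. Thus $v-v(y)\ge(1-4^{-2s/n})^nLr^{2s}$ there. Both terms in $I_1$ are nonnegative, and the second gives
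\begin{equation}\label{eq:gain1}
I_1\ge c_n\mu L,\qquad c_n>0.
\end{equation}

For a second bound, let $\nu=1/(d+2s)$ and $E=B(x,r\mu^{-\nu}/4)$. On $E$, both $K^x$ and $\mu K^y$ are at least $c\mu r^{-d-2s}$. Also, on $E$,
\[
(\psi-v)+(v-v(y))\ge V(1-\varrho^{-m}-Ce\mu^{-\nu})\ge\tfrac12V(1-\varrho^{-m})
\]
for $n$ large. Here we used \eqref{eq:e} and $\varrho^{-\nu/2}\log\varrho\le C(1-\varrho^{-m})$. Since $|E|\ge cr^d\mu^{-d\nu}$,
\[
I_1\ge c\,\varrho^{(1-\eta)2s\nu}(1-\varrho^{-m})Vr^{-2s}.
\]
The hypothesis on $m$ says exactly that $(1-m)^+<2s\nu$. For all large $n$, the function $(1+\varrho^{1-m})\log\varrho$ is therefore at most $C\varrho^{(1-\eta)2s\nu}(1-\varrho^{-m})$ on $(1,\infty)$. With \eqref{eq:e}, this gives $\mathcal R\le C\eta I_1$.

Now fix $n$ so large that the right-hand side of \eqref{eq:split} is at least $I_1/2$. Then \eqref{eq:upper} and \eqref{eq:gain1} give $c_nL\le4\|f\|_\infty$. This is a contradiction if $C_*=4/c_n$.
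\end{proof}

Denote the number $n$ of this lemma by $n_1$, and keep $\eta=m/n_1$.

\begin{lem}\label{lem:gauge}
Let $u$ be admissible with $\inf u>0$, and let $1<p<\infty$. There is $H$ with $\|H\|_p\le C\|f\|_p$ such that $H(t)$ is an $n_1$-gauge of $v(t)$ for almost every $t$.
\end{lem}
\begin{proof}
Let $\delta=\frac12\inf u$ and $\eps<\delta$, and take $\tilde u$ from Theorem~\ref{thm:CZ} at level $\lambda$. Where $\tilde u\le\delta$, we have $\theta=1$ and so $\tilde f\ge0$. By \eqref{eq:bounds}, $\tilde u\ge\delta$. We claim that
\begin{equation}\label{eq:holder}
|\tilde u^\eta(t,x)-\tilde u^\eta(t,y)|^{n_1}\le3C_*\lambda|x-y|^{2s}.
\end{equation}

Approximate $\tilde f$ in $L^1$ by step functions in time with values $f_j\in C(M)$, $|f_j|\le2\lambda$. Starting from the constant $u(0)$, solve
\[
u_j+\tau Au_j^m=u_{j-1}+\tau f_j\min\{1,u_{j-1}/\delta\}.
\]
If $2\lambda\tau<\delta$, each $u_j$ is bounded and bounded away from zero. It is continuous because $Au_j^m\in L^\infty$. Lemma~\ref{lem:two} and induction give \eqref{eq:holder} for every $u_j$. Since $1-\min\{1,u_{j-1}/\delta\}\le|u_{j-1}-\tilde u|/\delta$, comparison with the ordinary Euler scheme and Gronwall's inequality show that this scheme converges to $\tilde u$ in $L^1$. The claim follows.

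For $\lambda=2^i$, $i\in\mathbb Z$, let $E_i=\{|u-\tilde u|\ge\eps\}$, and set $H_\eps=(\sum_i2^{ip}\mathbf 1_{E_i})^{1/p}$. By Theorem~\ref{thm:CZ},
\[
\|H_\eps\|_p^p\le\sum_i2^{i(p-1)}\iint_{\{|f|>2^i\}}|f|\le C\|f\|_p^p .
\]
If $2^i>H_\eps(t,x)+H_\eps(t,y)$, neither point belongs to $E_i$. So \eqref{eq:holder} yields
\[
\big[\big(|u^\eta(t,x)-u^\eta(t,y)|-2\eps^\eta\big)^+\big]^{n_1}\le6C_*|x-y|^{2s}\big(H_\eps(t,x)+H_\eps(t,y)\big).
\]
This inequality passes to a weak $L^p$ limit of $H_\eps$ as $\eps\to0$. By \eqref{eq:powers}, a fixed multiple of the limit is the required gauge.
\end{proof}

\begin{prop}\label{prop:pos}
Every admissible solution with $\inf u>0$ belongs to $\W_p(0,T)$ for all $1<p<\infty$, and
\begin{equation}\label{eq:MR}
\|u_t\|_p+\|Au^m\|_p\le C\|u_t+Au^m\|_p .
\end{equation}
The constant depends only on the Riemannian manifold, $s$, $m$ and $p$.
\end{prop}
\begin{proof}
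Fix $\vartheta>0$ so small that $n=(1-\vartheta)n_0+\vartheta n_1<2$. By \eqref{eq:energy}, $u\in\W_2$. Suppose that $u\in\W_r$. Lemma~\ref{lem:glaeser} gives an $n_0$-gauge in $L^r$, and Lemma~\ref{lem:gauge} gives an $n_1$-gauge in any $L^{r_1}$ with $r_1<\infty$. By \eqref{eq:interp}, there is an $n$-gauge in $L^p$ whenever $p<r/(1-\vartheta)$. Lemmas~\ref{lem:root} and~\ref{lem:freeze} show that $u\in\W_p$ for these $p$. Iterating, $u\in\W_p$ for all finite $p$.

The same lemmas, applied to the first gauge in \eqref{eq:interp}, give
\[
\|u_t\|_p+\|Av\|_p\le C\big(\|f\|_p+\eps\|\Mx(Av)\|_p+C_\eps\|H\|_p\big)\le C\eps\|Av\|_p+C_\eps\|f\|_p .
\]
For small $\eps$ the first term on the right is absorbed.
\end{proof}

\subsection{Sign-changing solutions}
Let $\bar v$ denote the spatial mean of $v=u^m$. Since $|u|\le2\|u\|_1/|M|$ on at least half of $M$,
\begin{equation}\label{eq:mean}
\|v\|_{H^{2s,p}}\le C\big(|\bar v|+\|Av\|_p\big)\le C\big(\|u\|_1^m+\|Av\|_p\big).
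\end{equation}
This will let us pass to the limit in bounds for $Av$.

\begin{prop}\label{prop:sign}
Let $m>1$, $q=1+1/m$ and $sq<1$. The mild solution with $u(0)=0$ and $f\in L^q$ belongs to $\W_q(0,T)$ and satisfies \eqref{eq:MR} for $1<p\le q$.
\end{prop}
\begin{proof}
First let $f$ be smooth, so that $u$ is admissible. Put $\sigma=s/m$ and $\rho=s+\sigma=sq<1$. Define
\[
B_\eps=c_\rho\int_\eps^\infty(I-P_t)t^{-1-\rho}\dd t,\qquad N_\eps=B_\eps A^{-1},
\]
with $N_\eps=0$ on constants. The operator $N_\eps$ is self-adjoint and nonnegative, maps $L^2$ into $H^{2s}$, and increases to $(-\Delta)^\sigma$. Testing the equation with $N_\eps u$ gives
\[
\tfrac12(u(T),N_\eps u(T))+\int_0^T(v,B_\eps u)=\int_0^T(N_\eps f,u).
\]
Let $w=v^{q/2}$. By \eqref{eq:powers}, $(u(x)-u(y))(v(x)-v(y))\asymp|w(x)-w(y)|^2$. Monotone convergence and \eqref{eq:K} give
\begin{equation}\label{eq:g}
\|g\|_2^2\le C\int_0^T((-\Delta)^\sigma f,u)<\infty,\qquad g(x)^2=\int_M\frac{|w(x)-w(y)|^2}{|x-y|^{d+2\rho}}\dd y .
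\end{equation}

Averaging the triangle inequality over a third point in $B(x,|x-y|)$ shows that $|w(x)-w(y)|\le C|x-y|^\rho(g(x)+g(y))$. Thus $G=Cg^{2/q}$ is an $n$-gauge of $v$, with $n=2/q<2$. Apply Lemma~\ref{lem:root} with $\gamma=1/m$, $k=1$ and $P=m+1$. This is allowed because $n\gamma=2/(m+1)<1$ and $nP\gamma=2$. We obtain
\[
\Big\|\int_M|u(\cdot)-u(y)|K_\sigma(\cdot,y)\dd y\Big\|_{m+1}\le C\|G\|_q^{1/m}.
\]
Since $m+1$ is conjugate to $q$, \eqref{eq:g} becomes $\|G\|_q^q\le C\|f\|_q\|G\|_q^{q-1}$. Hence $\|\D v\|_q\le C\|G\|_q\le C\|f\|_q$, and Lemma~\ref{lem:freeze} gives \eqref{eq:MR} for $p=q$.

By density, \eqref{eq:benilan} and \eqref{eq:mean}, the result extends to all $f\in L^q$. Theorem~\ref{thm:extra} gives it for $1<p<q$.
\end{proof}

\section{The evolving surface: proof of Theorem \ref{thm:main}}\label{sec:evol}
Call a function $u$ on a time interval \emph{regular} if $u^m$ is smooth at the initial time and
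\begin{itemize}
\item under \eqref{A+}: $u$ is bounded, $\inf u>0$, and $u\in\W_r$ for all $1<r<\infty$;
\item under \eqref{A+-}: $u\in\W_q$, where $q=1+1/m$.
\end{itemize}
We treat both parts of the theorem together. Let $\|\cdot\|_{p,\varpi}$ be the $L^p$ norm with time weight $\varpi$, and consider the two choices
\[
\varpi=1,\quad N(u)=\|u_0\|_p+\|A_0u_0^m\|_p;\qquad\qquad\varpi=t^{\,p-1+1/m},\quad N(u)=\sup_t\|u(t)\|_p .
\]

Seeley's construction \cite{See}, with $t$ as a parameter, shows that $A_t$ is a smooth family of elliptic pseudodifferential operators of order $2s$. Each has the constants as its null space. Hence, for $1<r<\infty$, the seminorms $\|A_tv\|_r$ are uniformly equivalent to $\|v-\bar v\|_{H^{2s,r}}$, and
\begin{equation}\label{eq:pert}
\|(A_t-A_{t'})v\|_r\le C|t-t'|\,\|A_{t'}v\|_r .
\end{equation}

\subsection{Initial data and time weights}
\begin{lem}\label{lem:weight}
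Let $A=A_{t'}$ for a fixed $t'$. Every regular $u$ on $(0,T')$, $T'\le T$, satisfies
\[
\|u_t\|_{p,\varpi}+\|Au^m\|_{p,\varpi}\le C(t')\big(\|u_t+Au^m\|_{p,\varpi}+N(u)\big).
\]
For $\varpi=1$, this holds on intervals of any length with the same constant.
\end{lem}
\begin{proof}
Let $\varpi=1$. Under \eqref{A+-}, extend $u$ by $(1+t)u_0$ to $[-1,0]$ and apply Proposition~\ref{prop:sign}. Under \eqref{A+}, use this extension on $[-1+\eps,0]$. On the preceding unit interval, let $u^m$ interpolate linearly between the constant $\eps^m$ and $(\eps u_0)^m$. Apply Proposition~\ref{prop:pos}; the contribution of the added unit interval tends to zero with $\eps$.

For the second weight, put $\hat u=(t+\eps)^{1/m}u$ and introduce a new time $t_*$ by $\mathrm dt_*=(t+\eps)^{1/m-1}\mathrm dt$. Then $\hat u$ is regular, and
\[
\partial_{t_*}\hat u=(t+\eps)u_t+u/m,\qquad A\hat u^m=(t+\eps)Au^m .
\]
Apply the first case to $\hat u$ and let $\eps\to0$. The initial terms vanish, and $\iint t^{1/m-1}|u|^p\le C\sup_t\|u(t)\|_p^p$.
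\end{proof}

\subsection{Existence of solutions and uniform estimates}
First let $f$ be bounded and $u_0^m$ smooth, with $u_0>0$ under \eqref{A+}. For a time step $\tau$, set $A^\tau(t)=A_{j\tau}$ on $(j\tau,(j+1)\tau]$. Solve
\[
u_t+A^\tau(t)u^m=f-bu,\qquad u(0)=u_0,
\]
in the mild sense on successive intervals. The volume measures at consecutive steps differ by a factor $1+O(\tau)$. So \eqref{eq:bounds} and Gronwall's inequality bound $u$ uniformly in $\tau$ and give
\begin{equation}\label{eq:Lp}
\sup_t\|u(t)\|_p\le C(\|u_0\|_p+\|f\|_p).
\end{equation}
Under \eqref{A+}, comparison also gives $u\ge e^{-\|b\|_\infty t}\min u_0$.

The solution is regular. Indeed, extend it to negative times as in Lemma~\ref{lem:weight}, and suppose it is regular up to time $j\tau$. Up to time $(j+1)\tau$, it is then a mild solution for the single operator $A_{j\tau}$. Its source belongs to every $L^r$, $r<\infty$, under \eqref{A+}, and to $L^q$ under \eqref{A+-}. Proposition~\ref{prop:pos} or~\ref{prop:sign} completes the induction.

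By \eqref{eq:pert} and compactness, there are $0=T_0<\dots<T_I=T$ and times $t^1,\dots,t^I$ such that, for all small $\tau$,
\[
C(t^i)\,\|(A^\tau(t)-A_{t^i})v\|_p\le\tfrac12\|A_{t^i}v\|_p\qquad\text{for }T_{i-1}\le t\le T_i .
\]
Apply Lemma~\ref{lem:weight} on $(0,T_i)$ with $A=A_{t^i}$. The source is $f-bu+(A_{t^i}-A^\tau)u^m$. Its last term is absorbed on $(T_{i-1},T_i)$, and on $(0,T_{i-1})$ it is controlled by the estimate for $i-1$. After $I$ steps,
\begin{equation}\label{eq:final}
\|u_t\|_{p,\varpi}+\|A^\tau u^m\|_{p,\varpi}\le C\big(\|f-bu\|_{p,\varpi}+N(u)\big),
\end{equation}
with $C$ independent of $\tau$ and of the data.

By \eqref{eq:final} with $\varpi=1$, and \eqref{eq:mean}, the approximations are bounded in $\W_p\cap L^\infty$. Their translations in time and space are therefore uniformly continuous in $L^1$, so a subsequence converges almost everywhere. By \eqref{eq:pert} and weak compactness, the limit is a strong solution of \eqref{eq:P}. It inherits \eqref{eq:Lp} and \eqref{eq:final}, which give both estimates of Theorem~\ref{thm:main}.

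\subsection{Contraction principle and general data}
Since $e^{-hA_t}$ is a contraction on $L^1(M,g(t))$, we have $\int\sign(z)A_tz\dd\mathrm{vol}_{g(t)}\ge0$ for $z\in H^{2s,p}$. Apply this to $z=u_1^m-u_2^m$, where $u_1,u_2$ are strong solutions. The term containing $b$ cancels the derivative of the measure, and so
\[
\frac{\mathrm d}{\mathrm dt}\int_M|u_1-u_2|\dd\mathrm{vol}_{g(t)}\le\int_M|f_1-f_2|\dd\mathrm{vol}_{g(t)} .
\]
This proves uniqueness.

For general data, truncate $f$ and approximate $u_0$ in $L^p$ by data of the kind used above. In part 1, choose $u_{0j}^m=P_{1/j}u_0^m+1/j$, with the heat semigroup of $g(0)$, so that $A_0u_{0j}^m$ converges in $L^p$ as well. The solutions form a Cauchy sequence in $C([0,T];L^1)$. By \eqref{eq:mean} and weak compactness, the limit is a strong solution with the stated estimates. This proves Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:AE}]
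The approximations can be taken uniformly bounded. Testing with $u^m$ bounds $u^m$ in $L^2(0,T;H^{1/2})$. The strong solution is therefore a weak solution in the sense of \cite{AE}, which is unique by \cite[Theorem 1.2]{AE}. Apply part 2 of Theorem~\ref{thm:main}, noting that $H^{1,p}=W^{1,p}$ and $1/2<m/(m+1)$.
\end{proof}

\section{Concluding remarks}\label{sec:end}
The range \eqref{A+} does not extend to all signed data. Let $1<\mu<2s$, $\alpha=\mu+1-2s\in(0,1)$ and $m=\mu/\alpha$. On the line, homogeneity gives $(-\Delta)^s\xi_+^\mu=c_1\xi_+^{\alpha-1}-c_2\xi_-^{\alpha-1}$ with $c_2>0$. Also $c_1+c_2<0$, since the odd function $|\xi|^\mu\sign\xi$ has positive second differences at $\xi=1$. Hence some $B\in(0,1)$ solves $B(c_1+c_2B^m)+c_2+c_1B^m=0$. The function $U=\xi_+^\alpha-B\xi_-^\alpha$ then satisfies $(-\Delta)^sU^m=cU'$ with $c\ne0$. Modify $U$ away from the origin so that it is periodic, with $U$ and $U^m$ smooth elsewhere. Then $u=U(x-ct)$ solves the equation on the circle with a bounded source, but $u_t\notin L^p$ for $p\ge1/(1-\alpha)$. We do not know the optimal range of $p$ for signed solutions, even when $s=1/2$. Nor do we know whether the bound on $m$ in \eqref{A+} can be lowered.

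Theorem~\ref{thm:extra} has consequences beyond porous media. Let $\Phi\ge0$ be convex and lower semicontinuous on $L^2(X)$, with $\Phi(0)=0$, and suppose that $\partial\Phi$ is completely accretive \cite{BC2}. Solutions of $u_t+\partial\Phi(u)\ni f$, $u(0)=0$, satisfy $\|u_t\|_2\le\|f\|_2$ \cite[Theorem 3.6]{Bre}. It follows that $\|u_t\|_p\le C(p)\|f\|_p$ for all $1<p\le2$, with a constant independent of $\Phi$ and $X$. This is a nonlinear counterpart of Lamberton's theorem. It covers the parabolic $r$-Laplacian for every $r>1$, its fractional versions, and the total variation flow.

\end{document}
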